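\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\par\medskip$\underline{\textsl{#1}}$\par\smallskip}
\begin{document}

\title{\bf Twisted hierarchies with large non-decaying data: global solutions and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Global solutions of the twisted $\frac{O(J,J)}{O(J)\times O(J)}$-hierarchy were constructed by Ma and Wu from generic rapidly decreasing data, assumed small when $J\ne I$. We determine exactly when the hierarchy is globally solvable without these restrictions. If $J$ is definite, or if $J=I_{1,n-1}$ and the space direction is principal, every flow is globally well posed for all data with bounded derivatives. In these cases the generalized sine-Gordon and sinh-Gordon equations have a unique global solution for arbitrary smooth data on a line. In every other case some compactly supported data blow up under a first flow.

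\section{Introduction}

Many soliton equations were first written down as Gauss-Codazzi equations. The sine-Gordon equation came in this way from pseudospherical surfaces, and Tenenblat and Terng \cite{TT80}, \cite{Ter80} extended the correspondence to $n$-dimensional submanifolds of curvature $-1$ in $\R^{2n-1}$. Up to a rescaling of coordinates, their generalized sine-Gordon equation (GSGE) is the case $J=I$ of
\begin{gather}
d(A\delta)+A\delta\wedge\omega=0,\label{E:G1}\\
d\omega+\omega\wedge\omega+2\,\delta A^{-1}EA\wedge\delta=0.\label{E:G2}
\end{gather}
Here $A$ takes values in $O(J)$, $\omega$ is an $o(J)$-valued $1$-form, $\delta=\diag(dx_1,\dots,dx_n)$ and $E=\diag(1,-1,\dots,-1)$. For $J=I_{1,n-1}$ one obtains the generalized sinh-Gordon equation, which governs time-like submanifolds of curvature $1$ in $\R^{2n-1}_1$ \cite{MW11}.

Ablowitz, Beals and Tenenblat \cite{ABT86} solved the GSGE for generic decaying data on a line, and Terng \cite{T10} embedded it in a twisted hierarchy. Ma and Wu \cite{MW11} developed the inverse scattering theory of these hierarchies for every signature $J=I_{q,n-q}$. Their Theorems 7.1 and 7.2 (we use the numbering of the arXiv version) are, to our knowledge, the best results on the Cauchy problem for general $n$. They need three hypotheses. The data decrease rapidly; the eigenfunctions have finitely many poles, none on the continuous spectrum; and the data are small if $q\ne0$.

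We remove all three hypotheses when $J$ is definite, and when $q=1$ and the space direction is principal in the sense of \cite{ABT86}. For every flow we prove global existence, uniqueness and continuous dependence for data with bounded derivatives (Theorem \ref{T:cauchy}). For (\ref{E:G1})-(\ref{E:G2}) the data may be any smooth functions (Theorem \ref{T:system}). The list of cases is complete, since for any other signature or direction some compactly supported data blow up (Theorem \ref{T:blowup}). For certain directions such data can be arbitrarily small, so the small data statements of \cite{MW11} also need a restriction on the direction.

The closest work on non-decaying data concerns scalar and $2\times2$ spectral problems. Kotani \cite{K24} constructed KdV flows from Weyl functions on a domain whose boundary approaches the spectrum at high energy. Zhang \cite{Z26} obtained the required asymptotics by approximate diagonalization and a contraction. Kotani, Wang, Xu and Zhang \cite{KWXZ26} treated both NLS hierarchies, and derived uniform bounds for NLS from compactness and translation covariance. See \cite{Kl26}, \cite{W26} for other approaches. We use all three ideas, and replace the Toeplitz operators of \cite{K24}, \cite{KWXZ26} by a $\bar\partial$-problem, in the spirit of \cite{MM06}. For definite $J$ its solvability follows from unitarity, as in Zhou's vanishing lemma \cite{Zh89} and Brander's global Birkhoff decomposition \cite{B08}. The latter was applied to the sine-Gordon equation with arbitrary smooth data in \cite{BS10}.

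The main new ingredient is a vanishing theorem for $q=1$. The relevant real form is then $o(2,2n-2)$, the unitarity argument fails, and the spectral problem is symmetric only for an indefinite weight. We show that it nevertheless preserves two cones of null vectors, as the theory of invariant cones \cite{O81} suggests. The spin representation, used as in Satake's embedding of the Lie ball \cite{S65}, converts this nonlinear property into a matrix function with nonnegative real part.

Section \ref{S:TH} recalls the hierarchy. Section \ref{S:1D} proves finite speed of propagation for the $1$-dimensional system and gives two singular solutions. In Section \ref{S:direct} we attach scattering data to any potential with bounded derivatives. The $\bar\partial$-problem is solved in Section \ref{S:invI}, and the potential is recovered in Section \ref{S:invII}. The main theorems are stated and proved in Section \ref{S:cauchy}.

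\section{The twisted $\frac{O(J,J)}{O(J)\times O(J)}$-hierarchy}\label{S:TH}

Let $n\ge2$ and $J=I_{q,n-q}=\diag(\epsilon_1,\dots,\epsilon_n)$, where $\epsilon_i=-1$ for $i\le q$ and $\epsilon_i=1$ for $i>q$. Put $\tilde J=\diag(J,-J)$. The real and complex groups defined by $X^t\tilde JX=\tilde J$ are denoted by $O(J,J)$ and $G_\C$, and $\mathfrak g=o(J,J)$. Let $\sigma_0$, $\sigma_1$ be the conjugations by
\[
\Sigma_0=\diag(I,-I),\qquad \Sigma_1=\diag(I,E).
\]
The $\pm1$-eigenspaces of $\sigma_0$ in $\mathfrak g$ are $\mathcal K_0=o(J)\oplus o(J)$ and $\mathcal P_0$. With $\mathbf e_1,\dots,\mathbf e_{2n}$ the standard basis, set
\begin{gather*}
\mathcal S_0=o(J)\oplus0,\qquad K_0'=\{\diag(I,A)\,|\ A\in O(J)\},\\
K_1'=\{X\in O(J,J)\,|\ X\mathbf e_{n+\nu}=\mathbf e_{n+\nu},\ 2\le\nu\le n\}.
\end{gather*}
The Lie algebras of these groups are $\mathcal K_0'$, $\mathcal K_1'$, and $\pi_{\mathcal S_0}$, $\pi_{\mathcal K_0'}$ are the projections of $\mathcal K_0=\mathcal S_0\oplus\mathcal K_0'$.

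Let $\mathcal A$ be the span of $a_i=\left(\begin{smallmatrix}0&e_i\\ e_i&0\end{smallmatrix}\right)$, where $e_i$ is the $i$-th diagonal matrix unit. The element $a=\sum w_ia_i$ has eigenvalue $\pm w_i$ on
\[
\mathbf n_{\pm i}=(\mathbf e_i\pm\mathbf e_{n+i})/\sqrt2 .
\]
For $2n\times2n$ matrices, the words ``diagonal'' and ``entry'' refer to this basis. We have $\mathfrak g=\mathcal A\oplus\mathcal A^\perp$, where $\mathcal A^\perp$ consists of the elements with zero diagonal and contains $\mathcal K_0$.

\begin{definition}\label{D:adm}
The direction $a=\sum w_ia_i$ is oblique if the $2n$ numbers $\pm w_i$ are distinct, and principal if moreover $|w_1|>|w_\nu|$ for $\nu\ge2$. We call $(J,a)$ \textbf{admissible} if $a$ is oblique and $q\in\{0,n\}$, or if $a$ is principal and $q=1$.
\end{definition}

An oblique $a$ is fixed throughout, so $\ad a$ is invertible on $\mathcal A^\perp$. Let $\mathcal L$ be the algebra of formal series $\sum_{k\le k_0}\xi_k\lambda^k$ with $\xi_k\in\mathcal K_0$ for even $k$ and $\xi_k\in\mathcal P_0$ for odd $k$. By \cite{T10}, \cite[\S2]{MW11} it is the direct sum of
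\begin{align*}
\mathcal L_+&=\{\xi\in\mathcal L\,|\ \xi_{-k}=\sigma_1(\xi_k),\ \xi(1)\in\mathcal K_1'\},\\
\mathcal L_-&=\{\xi\in\mathcal L\,|\ \xi_k=0\text{ for }k>0,\ \xi_0\in\mathcal K_0'\},
\end{align*}
with projections $\hat\pi_\pm$. For $c\in\mathcal A$ and odd $k>0$ let $J_{c,k}=c\lambda^k+\sigma_1(c)\lambda^{-k}$. A \emph{potential} is a smooth map $u=(b,v)$ into $K_0'\times\mathcal S_0$. Its Lax operator is $\partial_x+L$, where
\begin{equation}
L=\lambda\,bab^{-1}+v+\lambda^{-1}\sigma_1(bab^{-1}).\label{E:L}
\end{equation}
Conjugation by $b$ gives
\begin{equation}
\begin{gathered}
b^{-1}(\partial_x+L)b=\partial_x+\lambda a+P+\lambda^{-1}Y_a,\\
P=b^{-1}b_x+v,\qquad Y_c=b^{-1}\sigma_1(bcb^{-1})b.
\end{gathered}\label{E:P}
\end{equation}
The next lemma is the usual formal diagonalization \cite{DS84}.

\begin{lemma}\label{L:formal}
There are series $\hat Z=\sum_{k\ge1}Z_k\lambda^{-k}$ and $\hat h=\lambda a+\sum_{k\ge1,\ k\ \rm odd}h_k\lambda^{-k}$ in $\mathcal L$, with $Z_k\in\mathcal A^\perp$ and $h_k\in\mathcal A$ polynomial in $u$ and its $x$-derivatives, such that $M=be^{\hat Z}$ satisfies $M^{-1}(\partial_x+L)M=\partial_x+\hat h$. If a formal series $M'=b(I+O(\lambda^{-1}))$ also makes $\partial_x+L$ diagonal, then $M'cM'^{-1}=McM^{-1}$ for all $c\in\mathcal A$.
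\end{lemma}
\begin{proof}
The $\lambda^{1-k}$-coefficient of the equation expresses $[a,Z_k]-h_{k-1}$ as a differential polynomial in $P,Y_a,Z_1,\dots,Z_{k-1}$. This determines $Z_k$ and $h_{k-1}$. The polynomial lies in $\mathcal K_0$ for odd $k$ and in $\mathcal P_0$ for even $k$, which gives the parities. Note that $b^{-1}=\tilde Jb^t\tilde J$ is linear in $b$.

If $M'$ produces the diagonal series $h'=\lambda a+O(1)$, then $D=M^{-1}M'$ satisfies $D_x+\hat hD-Dh'=0$. The eigenvalues of $a$ are distinct, so an off-diagonal entry of $D$ cannot have a nonzero leading term. Hence $D$ commutes with $c$.
\end{proof}

\begin{definition}
For $\tilde a\in\mathcal A$ and $j\ge0$, the $(2j+1)$-th twisted flow is
\begin{equation}
[\partial_x+L,\ \partial_t+Q]=0,\qquad Q=\hat\pi_+(MJ_{\tilde a,2j+1}M^{-1}).\label{E:flow}
\end{equation}
\end{definition}

By Lemma \ref{L:formal} these are the flows of \cite[\S2]{MW11}. We do not require $\tilde a$ to be oblique.

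\begin{remark}\label{R:norm}
The substitution $(x,a,v)\mapsto(-x,-a,-v)$ preserves the flows. So does $b\mapsto Cb$ for $C=\diag(I,\diag(\pm1,\dots,\pm1))$, because conjugation by $C$ preserves $\mathcal L_\pm$. These $C$ meet every component of $K_0'$. In proving existence and uniqueness we therefore assume that $w_1>0$ and that $b$ lies in the identity component.
\end{remark}

\section{The $1$-dimensional system}\label{S:1D}

We identify $\R^n$ with $\mathcal A$ by $(x_i)\mapsto\sum x_ia_i$.

\begin{definition}
The $1$-dimensional twisted system for $b:\R^n\to K_0'$ and $v_i:\R^n\to\mathcal S_0$ is the condition that $d\Theta+\Theta\wedge\Theta=0$ for all $\lambda$, where
\[
\Theta=\sum_i\left(\lambda\,ba_ib^{-1}+v_i+\lambda^{-1}\sigma_1(ba_ib^{-1})\right)dx_i .
\]
Its Cauchy data on the line $\R a$ are $b_0(x)=b(xa)$ and $v_0(x)=\sum w_iv_i(xa)$.
\end{definition}

Writing $b=\diag(I,A)$, $\sum v_idx_i=\diag(\omega,0)$ and $\Lambda=\lambda I+\lambda^{-1}E$, we have
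\[
\Theta=\begin{pmatrix}\omega&\delta A^{-1}\Lambda\\ \Lambda A\delta&0\end{pmatrix},\qquad \Lambda^2=(\lambda^2+\lambda^{-2})I+2E .
\]
The two off-diagonal blocks of the curvature are $J$-adjoint to each other, so the system is (\ref{E:G1})-(\ref{E:G2}).

For $c\in\mathcal A$ the operator $\mathcal R_c=(\ad a)^{-1}\ad c$ on $\mathcal A^\perp$ is diagonalizable over $\R$. Let $\|c\|_a$ be its spectral radius.

\begin{lemma}\label{L:speed}
Let $L_c=\lambda bcb^{-1}+v_c+\lambda^{-1}\sigma_1(bcb^{-1})$ with $v_c\in\mathcal S_0$, and suppose $[\partial_x+L,\partial_t+L_c]=0$. Then $v_c=\pi_{\mathcal S_0}\mathcal R_cP$, and $u$ solves the first flow with $\tilde a=c$. A smooth solution of this flow on $\{|x|+\|c\|_a\,t\le\ell,\ 0\le t\le t_0\}$ is determined by its values at $t=0$.
\end{lemma}
\begin{proof}
Put $P_c=b^{-1}b_t+v_c$ and conjugate by $b$. The $\lambda$-coefficient of the commutator gives $[a,P_c]=[c,P]$, that is, $P_c=\mathcal R_cP$. On the other hand $[a,Z_1]=-P$, so the constant term of $MJ_{c,1}M^{-1}$ is $b(\mathcal R_cP)b^{-1}$. Thus $Q=L_c$. Together with the $\lambda^0$-coefficient we obtain
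\[
b_t=b\,\pi_{\mathcal K_0'}\mathcal R_cP,\qquad P_t-\mathcal R_cP_x=[P,\mathcal R_cP]+[a,Y_c]-[c,Y_a].
\]
This is a semilinear hyperbolic system for $(b,P)$ with constant speeds of modulus at most $\|c\|_a$. Integration along characteristics and Gronwall's inequality give uniqueness.
\end{proof}

In particular, the restriction of a solution of the $1$-dimensional system to the plane $xa+tc$ solves a first flow.

\begin{example}\label{Ex:1}(\textbf{The sinh-Gordon equation in the unstable direction})
Suppose $\epsilon_\nu\ne\epsilon_1$ and $|w_\nu|>|w_1|$ for some $\nu$, and let $0<\eta<\frac12$. There is a solution depending only on $s=w_\nu x_1-w_1x_\nu$ whose Cauchy data are constant, with $b_0=I+O(\eta)$ and $v_0=0$. Its component $b$ is unbounded as $s$ increases to a number $t_\eta=O(\log\frac1\eta)$.
\end{example}
\begin{proof}
Let $X\in o(J)$ have the entry $1$ at $(1,\nu)$ and $(\nu,1)$ and $0$ elsewhere. For $\phi=\phi(x_1,x_\nu)$ put $A=e^{\phi X}$ and $\omega=-(\phi_{x_\nu}dx_1+\phi_{x_1}dx_\nu)X$. Then (\ref{E:G1}) holds, and (\ref{E:G2}) becomes $\phi_{x_1x_1}-\phi_{x_\nu x_\nu}=2\sinh2\phi$. Take $\phi=\phi(s)$ with
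\[
(w_\nu^2-w_1^2)\phi''=2\sinh2\phi,\qquad\phi(0)=\eta,\quad\phi'(0)=0 .
\]
Then $(w_\nu^2-w_1^2)\phi'^2=4\sinh(\phi+\eta)\sinh(\phi-\eta)$, and $\phi$ reaches $\infty$ at
\[
t_\eta=\frac{\sqrt{w_\nu^2-w_1^2}}2\int_\eta^\infty\frac{d\phi}{\sqrt{\sinh(\phi+\eta)\sinh(\phi-\eta)}}=O(\log\tfrac1\eta).\qedhere
\]
\end{proof}

\begin{example}\label{Ex:2}(\textbf{A singular soliton})
If $2\le q\le n-1$, there is a solution which is smooth on a set $\{\tau>0\}$ containing $\R a$ and satisfies $A_{11}=2/\tau-1$. Here $\tau$ is smooth on $\R^n$ and takes negative values.
\end{example}
\begin{proof}
We apply a B\"acklund transformation to the trivial solution (cf. \cite{Ter80}, \cite[\S3]{MW11}). Let $D=\diag(p_1,\dots,p_n)$ with $p_1^2=p^2+4$ and $p_\nu=\pm p$ for $\nu\ge2$, so that $D^2=(p^2+2)I+2E$. Suppose $A\in O(J)$ solves
\begin{equation}
dA=D\delta-A\,D\delta\,A,\label{E:ric}
\end{equation}
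and put $\omega=DA\delta-\delta A^{-1}D$. Since $\delta\wedge\delta=0$, equation (\ref{E:G1}) holds, and
\[
d\omega=-DA\delta\wedge DA\delta-\delta A^{-1}D\wedge\delta A^{-1}D .
\]
Hence $d\omega+\omega\wedge\omega=-\delta A^{-1}D^2A\wedge\delta$, which is (\ref{E:G2}).

Let $y_i=p_ix_i$, and let $C\in o(J)$ have as its only nonzero entries
\[
C_{12}=-C_{21}=e^{-y_1-y_2},\qquad C_{1n}=C_{n1}=e^{-y_1-y_n}.
\]
Then $dC=-D\delta\,C-C\,D\delta$, so $A=2(I+C)^{-1}-I\in O(J)$ solves (\ref{E:ric}) wherever
\[
\tau=\det(I+C)=1+e^{-2(y_1+y_2)}-e^{-2(y_1+y_n)}
\]
is nonzero, and $A_{11}=2/\tau-1$. Choose the signs so that $p_1w_1>0$ and $p_2w_2>0>p_nw_n$, and take $p>0$ so small that $p_1w_1+p_nw_n>0$. On $\R a$ the number $y_1+y_n$ then lies between $0$ and $y_1+y_2$, so $\tau>0$ there. Finally $\tau\to-\infty$ as $y_n\to-\infty$.
\end{proof}

\section{The direct scattering problem}\label{S:direct}

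Let $\mathcal U$ be the set of potentials on $\R$ which are bounded together with all derivatives. In Sections \ref{S:direct}-\ref{S:invII} we use the normalization of Remark \ref{R:norm}, and we fix an odd integer $N\ge1$ and a set
\[
\mathcal B=\{u\in\mathcal U\,|\ \sup_x|\partial_x^ku|\le C_k\text{ for all }k\ge0\}.
\]
It is translation invariant, and compact in the topology of $C^\infty_{\rm loc}$, with which we endow it. Estimates are uniform for $u\in\mathcal B$.

Let $\varrho$ be a quarter of the least distance between two eigenvalues of $a$. We consider continuous diagonal functions $h(x)$ satisfying
\begin{equation}
|\re h(x)-(\re\lambda)\,a|\le\varrho\,|\re\lambda|\qquad\text{for all }x.\label{E:gap}
\end{equation}

\begin{lemma}\label{L:rigid}
If $\re\lambda\neq0$ and $h$, $h'$ satisfy (\ref{E:gap}), then every bounded solution of $D_x+hD-Dh'=0$ on $\R$ is diagonal.
\end{lemma}
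\begin{proof}
For $k\ne l$ the entry $D_{kl}$ is a multiple of $\exp\int_0^x(h'_l-h_k)$, which is unbounded.
\end{proof}

\begin{theorem}\label{T:direct}
For large $R\ge2$ and every $u\in\mathcal B$ there is an $\mathcal A^\perp_\C$-valued function $Z(x,\lambda)$, holomorphic in
\[
\tilde\Omega=\{|\lambda|>R,\ |\lambda|^N|\re\lambda|>1\},
\]
such that $T=be^Z$ satisfies $T^{-1}(\partial_x+L)T=\partial_x+h$, with $h$ diagonal and subject to (\ref{E:gap}). Moreover $|e^{-Z}-I|\le\frac14$,
\begin{gather}
Z\sim\hat Z\quad\text{as }\lambda\to\infty\text{ in }\tilde\Omega,\text{ uniformly in }x,\label{E:Zasym}\\
\overline{Z(x,\bar\lambda)}=\sigma_0(Z(x,-\lambda))=Z(x,\lambda).\label{E:Zsym}
\end{gather}
The map $u\mapsto Z$ commutes with translations, and $Z(x,\lambda)$ is continuous in $u$.
\end{theorem}
\begin{proof}
\step{Step 1: a contraction}
Let $K\ge2N+2$, and let $Z^K$, $h^K$ be the truncations of $\hat Z$, $\hat h$ after the term $\lambda^{-K}$. With $T_K=be^{Z^K}$ we have
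\[
T_K^{-1}(\partial_x+L)T_K=\partial_x+h^K+r,\qquad r=O(\lambda^{-K}),
\]
uniformly in $x$. For odd $k$ of either sign,
\begin{equation}
|\re\lambda^k|\le|k|\,|\lambda|^{k-1}|\re\lambda| .\label{E:odd}
\end{equation}
Since $h^K$ is real and odd, $\re h^K=(\re\lambda)(a+O(\lambda^{-2}))$. Integrating each entry from the appropriate end of the line, we obtain an inverse $\mathcal G$ of $\partial_x+\ad h^K$ on bounded continuous $\mathcal A^\perp_\C$-valued functions. For large $\lambda\in\tilde\Omega$ its norm is at most $C/|\re\lambda|\le C|\lambda|^N$.

Put $\zeta=\mathcal Gy$ and $\varphi(z)=(1-e^{-z})/z$. Then
\[
e^{-\zeta}(\partial_x+h^K+r)e^\zeta=\partial_x+h^K+\varphi(\ad\zeta)y+e^{-\ad\zeta}r .
\]
The right side is diagonal if
\[
y=-\pi_{\mathcal A^\perp}\left((\varphi(\ad\mathcal Gy)-1)y+e^{-\ad\mathcal Gy}r\right).
\]
As $\|\mathcal G\|\,\|r\|=O(\lambda^{N-K})$, this is a contraction on a ball $\|y\|\le C|\lambda|^{-K}$ for large $\lambda$. Its solution has $\zeta=O(\lambda^{N-K})$ and $\zeta_x=O(\lambda^{N+1-K})$. By dominated convergence the Picard iterates are holomorphic in $\lambda$, and continuous in $u$ locally uniformly in $x$. Their uniform limit has the same properties.

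The map $(Z,\Delta)\mapsto e^Ze^\Delta$ is biholomorphic from a neighborhood of $0$ in $\mathcal A_\C^\perp\oplus\mathcal A_\C$ to a neighborhood of $I$ in $G_\C$. Write $e^{Z^K}e^\zeta=e^Ze^\Delta$. Then $Z=Z^K+O(\lambda^{N-K})$, and $be^Z$ makes the operator diagonal, with
\[
h=h^K+O(\lambda^{-K})-\Delta_x=h^K+O(\lambda^{-N-1}).
\]
This gives (\ref{E:gap}) for large $\lambda\in\tilde\Omega$.

\step{Step 2: uniqueness}
If two small functions $Z$, $Z'$ both lead to diagonal operators satisfying (\ref{E:gap}), then $e^{-Z}e^{Z'}$ is diagonal by Lemma \ref{L:rigid}. Hence $Z=Z'$. We define $Z$ and $R$ using $K=2N+2$. Comparison with larger $K$ gives (\ref{E:Zasym}). Uniqueness also gives (\ref{E:Zsym}) and the statement on translations.
\end{proof}

We now extend $T(0,\lambda)$ to the Riemann sphere, giving up holomorphy on a thin set. Fix a smooth $\chi:\R\to[0,1]$ which vanishes on $(-\infty,\frac54]$ and equals $1$ on $[\frac74,\infty)$. As in Borel's lemma, there are radii $R_k\to\infty$, depending only on $\mathcal B$, such that
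\[
Z^\flat(\lambda)=\sum_{k\ge1}\chi(|\lambda|/R_k)\,Z_k(0)\lambda^{-k}
\]
is asymptotic to $\hat Z(0)$ and $\bar\partial Z^\flat$ decreases rapidly. Here $\bar\partial=\partial/\partial\bar\lambda$. Let $\kappa=\chi(|\lambda|^N|\re\lambda|)$, and let $\beta:[0,1]\to K_0'$ be a smooth path from $I$ to $b(0)$. We take these paths from a fixed $C^1$-bounded family.

\begin{definition}
The scattering datum of $u$ is the $G_\C$-valued function
\[
g(\lambda)=\beta(\chi(|\lambda|))\exp\Big(\chi(|\lambda|/R)\big(\kappa Z(0,\lambda)+(1-\kappa)Z^\flat(\lambda)\big)\Big),\qquad|\lambda|\ge1,
\]
extended to $|\lambda|\le1$ by $g(\lambda)=\sigma_1(g(1/\lambda))$. We put $W=g^{-1}\bar\partial g$ and
\[
\Omega_\infty=\{|\lambda|>2R,\ |\lambda|^N|\re\lambda|>2\},\quad
\Omega=\{\lambda\,|\ \lambda\text{ or }1/\lambda\in\Omega_\infty\},\quad U=\C^*\setminus\Omega .
\]
\end{definition}

The function $g$ is smooth on $\C^*$ and continuous on the sphere. It equals $I$ near the unit circle and $T(0,\cdot)$ on $\Omega_\infty$, and
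\begin{equation}
\overline{g(\bar\lambda)}=\sigma_0(g(-\lambda))=\sigma_1(g(1/\lambda))=g(\lambda).\label{E:gsym}
\end{equation}
For $|\lambda|\ge2R$, the $\bar\partial$-derivative of the exponent is $(\bar\partial\kappa)(Z-Z^\flat)+(1-\kappa)\bar\partial Z^\flat$, with $\bar\partial\kappa=O(\lambda^N)$. Hence by (\ref{E:Zasym}) and (\ref{E:gsym}),
\begin{equation}
W=0\text{ on }\Omega,\qquad W=O\big((|\lambda|+|\lambda|^{-1})^{-K}\big)\text{ for every }K.\label{E:W}
\end{equation}

Let $\mathcal T$ be the real span of the $J_{c,k}$ with $c\in\mathcal A$ and odd $k\le N$. Each $\theta\in\mathcal T$ is diagonal and has the symmetries (\ref{E:gsym}). By (\ref{E:odd}),
\begin{equation}
e^{\pm\theta}\text{ is bounded on }U,\text{ locally uniformly in }\theta\in\mathcal T.\label{E:theta}
\end{equation}

\begin{definition}\label{D:frame}
A \textbf{normalized frame} for $(u,\theta)\in\mathcal B\times\mathcal T$ is a holomorphic map $\Psi:\C^*\to G_\C$ such that $\Psi(1)\in K_1'$, the function $m=\Psi ge^\theta$ is bounded, and $m$ tends to an element of $K_0'$ of determinant $1$ as $\lambda\to+\infty$.
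\end{definition}

\begin{theorem}\label{T:evolution}
Let $2j+1\le N$, and let $u(x,t)$ be a smooth solution of (\ref{E:flow}) with $u(\cdot,t)\in\mathcal B$ for $t$ in an interval containing $0$. Define $\Psi$ by
\[
\Psi_x=-L\Psi,\qquad\Psi_t=-Q\Psi,\qquad\Psi(0,0,\lambda)=I .
\]
Then $\Psi(x,t,\cdot)$ is a normalized frame for $u(\cdot,0)$ and $\theta=xJ_{a,1}+tJ_{\tilde a,2j+1}$, and $T(x,t)^{-1}m(x,t)$ is diagonal on $\Omega_\infty$. For $t=0$ these conclusions hold for any potential in $\mathcal B$.
\end{theorem}
\begin{proof}
Fix $\lambda\in\Omega_\infty$. Since $Q$ is bounded, $\Psi(x,t)\Psi(x,0)^{-1}$ is bounded in $x$. Lemma \ref{L:rigid}, with $h=h(\cdot,t)$ and $h'=h(\cdot,0)$, shows that $T(x,t)^{-1}\Psi(x,t)\Psi(x,0)^{-1}T(x,0)$ is diagonal. We also have
\begin{equation}
\Psi(x,0)\,g=T(x,0)\exp\Big(-\int_0^xh(x',0)\,dx'\Big).\label{E:Psi0}
\end{equation}
So $T(x,t)^{-1}\Psi(x,t)g$ is diagonal.

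Let $K=2N+2$ and $\Phi=T_K^{-1}\Psi g$. Since $Q-MJ_{\tilde a,2j+1}M^{-1}\in\mathcal L_-$, for all large $\lambda$ we have
\[
\Phi_x=-\big(J_{a,1}+O(\lambda^{-1})\big)\Phi,\qquad
\Phi_t=-\big(J_{\tilde a,2j+1}+\varpi+O(\lambda^{-1})\big)\Phi,
\]
locally uniformly in $(x,t)$. Here $\varpi(x,t)\in\mathcal K_0$ has zero diagonal, and $\Phi(0,0)=I+O(\lambda^{-1})$.

For large $\lambda\in U$, (\ref{E:theta}) and Gronwall's inequality for $e^\theta\Phi$ show that $m=T_K\Phi e^\theta$ is bounded. On $\Omega_\infty$, $\Phi$ is $I+O(\lambda^{-1})$ times a diagonal matrix, so $\Phi_{lk}=O(\lambda^{-1})\Phi_{kk}$ for $l\ne k$. The equations then give $d\log\Phi_{kk}=-d\theta_{kk}+O(\lambda^{-1})$. Hence $\Phi e^\theta=I+O(\lambda^{-1})$ and $m=b(x,t)+O(\lambda^{-1})$ there.

Finally, $L,Q\in\mathcal L_+$ implies $\Psi(1)\in K_1'$ and $\sigma_1(\Psi(1/\lambda))=\Psi(\lambda)$. So $m$ is also bounded near $0$. For $t=0$ only the equation in $x$ was used.
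\end{proof}

\section{The inverse scattering problem I}\label{S:invI}

A function $fe^{-\theta}g^{-1}$ is holomorphic on $\C^*$ if and only if
\begin{equation}
\bar\partial f=fW_\theta,\qquad W_\theta=e^{-\theta}We^\theta .\label{E:dbar}
\end{equation}
By (\ref{E:theta}), $W_\theta$ and its $\theta$-derivatives satisfy (\ref{E:W}). For a bounded, rapidly decreasing square matrix function $V$ and a row vector function $f$, put
\[
\mathcal C_Vf(\lambda)=\frac1\pi\int_\C\frac{f(\mu)V(\mu)}{\lambda-\mu}\,d^2\mu .
\]
This operator acts on continuous functions on the sphere, with norm at most $C(\|V\|_{L^1}+\|V\|_{L^4})$. It is compact, since the images of a bounded set are uniformly H\"older and $O(\lambda^{-1})$. By Liouville's theorem, the bounded solutions of $\bar\partial f=fV$ on $\C^*$ are the solutions of $f=f(\infty)+\mathcal C_Vf$. They have expansions
\begin{equation}
f\sim f(\infty)+\sum_{k\ge1}f_k\lambda^{-k},\qquad f_k=\frac1\pi\int_\C\mu^{k-1}fV\,d^2\mu .\label{E:expand}
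\end{equation}
Let $\mathcal N(V)=\ker(1-\mathcal C_V)$ be the space of bounded solutions vanishing at $\infty$.

\begin{theorem}\label{T:vanish}
If $(J,a)$ is admissible, then $\mathcal N(W_\theta)=0$ for all $u\in\mathcal B$ and $\theta\in\mathcal T$. Consequently $1-\mathcal C_{W_\theta}$ is invertible.
\end{theorem}

The case $q=1$ rests on the next two lemmas, in which $q=1$ and $w_1>|w_\nu|$ for $\nu\ge2$. For $\xi=\sum\xi_{\pm i}\mathbf n_{\pm i}$ let
\[
B(\xi,\xi')=\xi^t\tilde J\xi',\qquad H(\xi,\xi')=\xi^*\diag(J,J)\,\xi',
\]
so that $B(\xi,\xi)=2\sum\epsilon_i\xi_i\xi_{-i}$ and $H(\xi,\xi)=\sum\epsilon_i(|\xi_i|^2+|\xi_{-i}|^2)$. Define
\[
\mathcal D=\{\xi\,|\ B(\xi,\xi)=0,\ H(\xi,\xi)<0\},\qquad
\mathcal D^\pm=\{\xi\in\mathcal D\,|\ |\xi_{\pm1}|>|\xi_{\mp1}|\},
\]
and write $\Pi=\{\re\lambda>0\}$, $\Omega^+=\Omega\cap\Pi$.

\begin{lemma}\label{L:cone}
We have $\mathcal D=\mathcal D^+\cup\mathcal D^-$. For $\lambda\in\Pi$, the equation $\xi_x=-L\xi$ preserves $\mathcal D^+$ as $x$ decreases and $\mathcal D^-$ as $x$ increases.
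\end{lemma}
\begin{proof}
Put $s_i=|\xi_i|^2+|\xi_{-i}|^2$ and $t_i=2|\xi_i\xi_{-i}|$. On $\mathcal D$ we have $\sum s_\nu<s_1$ and $\sum t_\nu\ge t_1$, the sums being over $\nu\ge2$. By the Cauchy-Schwarz inequality,
\begin{align*}
\sum\big||\xi_\nu|^2-|\xi_{-\nu}|^2\big|&=\sum\sqrt{(s_\nu-t_\nu)(s_\nu+t_\nu)}
\le\sqrt{\Big(\sum s_\nu\Big)^2-\Big(\sum t_\nu\Big)^2}\\
&<\sqrt{s_1^2-t_1^2}=\big||\xi_1|^2-|\xi_{-1}|^2\big| .
\end{align*}
This proves the first claim. Since $w_1>|w_\nu|$, it also shows that
\[
H(\xi,a\xi)=\sum_i\epsilon_iw_i(|\xi_i|^2-|\xi_{-i}|^2)
\]
is negative on $\mathcal D^+$ and positive on $\mathcal D^-$.

The matrices $b$ and $\Sigma_1$ preserve $B$ and $H$. They preserve each of $\mathcal D^\pm$, because $b$ lies in the identity component and $\Sigma_1$ does not change $\xi_{\pm1}$. As $v$ is skew for $H$, we obtain
\[
\partial_xH(\xi,\xi)=-2\re\lambda\,\big(H(\xi',a\xi')+|\lambda|^{-2}H(\xi'',a\xi'')\big),\quad
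\xi'=b^{-1}\xi,\quad\xi''=b^{-1}\Sigma_1\xi .
\]
So $H(\xi,\xi)$ decreases in the stated direction while $\xi\in\mathcal D^\pm$. Since $B(\xi,\xi)$ is constant, $\xi$ cannot leave $\mathcal D^\pm$.
\end{proof}

We pass to the spin representation. Let $S=\bigwedge\C^n$ with its standard inner product, and let $\iota_i$ be contraction with the $i$-th basis vector. Define a linear map $\gamma:\C^{2n}\to\operatorname{End}S$ and a Hermitian involution $\mathsf H$ by
\[
\gamma(\mathbf n_i)=\iota_i^*,\qquad\gamma(\mathbf n_{-i})=\epsilon_i\iota_i,\qquad\mathsf H=2\iota_1^*\iota_1-1 .
\]
Since $\mathsf H$ anticommutes with $\iota_1$ and commutes with the other $\iota_\nu$,
\begin{equation}
\gamma(\xi)\gamma(\xi')+\gamma(\xi')\gamma(\xi)=B(\xi,\xi'),\qquad
\mathsf H\gamma(\xi)^*\mathsf H=\gamma(\Sigma_0\bar\xi).\label{E:cliff}
\end{equation}
For $X\in\mathfrak g_\C$ let $X_S$ be the traceless operator with $[X_S,\gamma(\xi)]=\gamma(X\xi)$. Then $(a_i)_S=\iota_i^*\iota_i-\frac12$. So $\theta_S$ commutes with $\mathsf H$, and $\theta_S(-\bar\lambda)^*=-\theta_S(\lambda)$.

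The sphere is simply connected, so $g$ has a lift to the spin group equal to $1$ on the unit circle. Its image $g_S$ in $SL(S)$ satisfies $g_S\gamma(\xi)g_S^{-1}=\gamma(g\xi)$ and $g_S^{-1}\bar\partial g_S=W_S$. Moreover
\begin{equation}
\mathsf H\,g_S(-\bar\lambda)^*\,\mathsf H\,g_S(\lambda)=1 .\label{E:unit}
\end{equation}
Indeed, by (\ref{E:gsym}) and (\ref{E:cliff}) the left side commutes with every $\gamma(\xi)$. It is thus a scalar of determinant $1$, continuous in $\lambda$ and equal to $1$ at $\lambda=i$.

\begin{lemma}\label{L:herglotz}
The restriction of $g_S\mathsf Hg_S^{-1}\mathsf H$ to $\Omega^+$ extends to a holomorphic function $\Xi$ on $\Pi$ with $\Xi+\Xi^*\ge0$.
\end{lemma}
\begin{proof}
For a nonzero $\xi$ with $B(\xi,\xi)=0$, the space $S(\xi)=\ker\gamma(\xi)=\operatorname{im}\gamma(\xi)$ has dimension $2^{n-1}$. By (\ref{E:cliff}) its $\mathsf H$-orthogonal complement is $\ker\gamma(\Sigma_0\bar\xi)$. The anticommutator of $\gamma(\Sigma_0\bar\xi)$ and $\gamma(\xi)$ is $H(\xi,\xi)$. Hence $\mathsf H$ is nondegenerate on $S(\xi)$ for $\xi\in\mathcal D$.

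Let $\Psi_x=-L\Psi$ with $\Psi(0,\lambda)=I$, and put
\[
\xi^\ell_\pm(\lambda)=\Psi(\pm\ell,\lambda)^{-1}\mathbf n_{\pm1},\qquad\ell\ge0,\quad\lambda\in\Pi .
\]
By Lemma \ref{L:cone}, $\xi^\ell_\pm\in\mathcal D^\pm$. The space $S(\mathbf n_{\pm1})$ is the $\pm1$-eigenspace of $\mathsf H$. By continuity in $\ell$, $\pm\mathsf H$ is therefore positive definite on $S(\xi^\ell_\pm)$. So $S=S(\xi_+^\ell)\oplus S(\xi_-^\ell)$, and the operator $\Gamma_\ell$ equal to $\pm1$ on $S(\xi^\ell_\pm)$ is holomorphic in $\Pi$. For $s=s_++s_-$ we have
\[
\re\,(s^*\mathsf H\Gamma_\ell s)=s_+^*\mathsf Hs_+-s_-^*\mathsf Hs_-\ge0 .
\]
Thus $\Xi_\ell=\Gamma_\ell\mathsf H=\mathsf H(\mathsf H\Gamma_\ell)\mathsf H$ has nonnegative real part.

For $\lambda\in\Omega_\infty\cap\Pi$, formula (\ref{E:Psi0}) gives
\[
\xi^\ell_+=g\,\exp\Big(\int_0^\ell h\Big)\,e^{-Z(\ell)}\xi',\qquad\xi'=b(\ell)^{-1}\mathbf n_1\in\mathcal D^+ .
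\]
On $\mathcal D^+$ we have $|\xi'_1|\ge|\xi'|/2$, so the $\mathbf n_1$-component of $e^{-Z}\xi'$ has modulus at least $|\xi'|/4$. By (\ref{E:gap}) this component dominates as $\ell\to\infty$, and the line $\C\xi_+^\ell$ tends to $\C g\mathbf n_1$. Likewise $\C\xi^\ell_-\to\C g\mathbf n_{-1}$. Since $\xi_\pm^\ell(1/\lambda)=\Sigma_1\xi_\pm^\ell(\lambda)$ and $g(1/\lambda)\mathbf n_{\pm1}=\Sigma_1g(\lambda)\mathbf n_{\pm1}$, the same limits hold on all of $\Omega^+$.

Hence $\Xi_\ell\to g_S\mathsf Hg_S^{-1}\mathsf H$ on $\Omega^+$. A family of holomorphic functions with nonnegative real part which is bounded at one point is locally bounded. Vitali's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:vanish}]
Write $f^\natural(\lambda)=f(-\bar\lambda)^*$.

\step{Step 1: $q=0$ or $q=n$}
Here (\ref{E:gsym}) gives $g^\natural=g^{-1}$, and $\theta^\natural=-\theta$. Let $f\in\mathcal N(W_\theta)$ and $F=fe^{-\theta}g^{-1}$. Then $FF^\natural=ff^\natural$ is holomorphic and bounded on $\C^*$ and vanishes at $\infty$, so it is zero. Thus the holomorphic function $F$ vanishes on $i\R$, and $f=0$.

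\step{Step 2: $q=1$, the spin representation}
Suppose $\mathcal N((W_\theta)_S)\ne0$. If $f$ belongs to this space and $f_1=0$ in (\ref{E:expand}), then $\lambda f$ belongs to it too. The space is finite dimensional, so it contains an $f$ with $f_1\ne0$. For large real $s$,
\begin{equation}
\re\,(ff^\natural)(s)=-|f_1|^2s^{-2}+O(s^{-3})<0 .\label{E:neg}
\end{equation}
Fix such an $s\in\Omega^+$. The function $F=fe^{-\theta_S}g_S^{-1}$ is holomorphic on $\C^*$ and bounded on $U$. By (\ref{E:unit}), $F^\natural=\mathsf Hg_S\mathsf He^{\theta_S}f^\natural$. Therefore
\begin{equation}
F\,\Xi\,F^\natural=ff^\natural\qquad\text{on }\overline{\Omega^+}\cap\Pi.\label{E:match}
\end{equation}
For $\varepsilon,\eta\in(0,1)$ consider the form
\[
F(\lambda)\,\Xi(\lambda+\eta)\,F^\natural(\lambda)\ e^{\varepsilon(\lambda^2+\lambda^{-2})}\,\frac{2s}{s^2-\lambda^2}\,\frac{d\lambda}{2\pi i}.
\]
Its integral upward along $i\R$ has nonnegative real part, because $F^\natural=F^*$ there. The form is holomorphic near the closure of $U\cap\Pi$ in $\C^*$. On $U$ the exponential factor is bounded independently of $\varepsilon$, and it decays faster than any power at $0$ and $\infty$. The Herglotz representation gives
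\[
|\Xi(\lambda)|\le C(1+|\lambda|^2)/\re\lambda .
\]
By Cauchy's theorem we may therefore replace $i\R$ by $\partial\Omega^+$, oriented with $\Omega^+$ on its right.

On $\partial\Omega^+$ we have $\re\lambda\ge(|\lambda|+|\lambda|^{-1})^{-N-2}$, so dominated convergence allows $\eta\to0$. We then use (\ref{E:match}) and let $\varepsilon\to0$. Since $ff^\natural$ is bounded and holomorphic in $\Omega^+$, the residue theorem yields
\[
0\le\re\int_{\partial\Omega^+}ff^\natural\,\frac{2s}{s^2-\lambda^2}\,\frac{d\lambda}{2\pi i}=\re\,(ff^\natural)(s).
\]
This contradicts (\ref{E:neg}). Hence $\mathcal N((W_\theta)_S)=0$.

\step{Step 3: $q=1$, the vector representation}
By Step 2 and the Fredholm alternative, there is a bounded matrix solution of $\bar\partial\mathsf m=\mathsf m(W_\theta)_S$ with $\mathsf m(\infty)=1$. As $(W_\theta)_S$ is traceless, $\det\mathsf m=1$. Let $f\in\mathcal N(W_\theta)$ and $\xi=\tilde Jf^t$, so that $\bar\partial\xi=-W_\theta\xi$. Then
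\[
\bar\partial(\mathsf m\gamma(\xi))=\mathsf m\big((W_\theta)_S\gamma(\xi)-\gamma(W_\theta\xi)\big)=\mathsf m\gamma(\xi)(W_\theta)_S .
\]
The rows of $\mathsf m\gamma(\xi)$ thus lie in $\mathcal N((W_\theta)_S)=0$. So $\xi=0$ and $f=0$.
\end{proof}

\section{The inverse scattering problem II}\label{S:invII}

Let $(J,a)$ be admissible, and put
\[
\breve m=(1-\mathcal C_{W_\theta})^{-1}I\sim I+\breve m_1\lambda^{-1}+\cdots,\qquad\breve\Psi=\breve me^{-\theta}g^{-1}.
\]
Every bounded matrix solution $m$ of (\ref{E:dbar}) equals $m(\infty)\breve m$. The function $\breve m$ is smooth in $\theta$, and its expansion may be differentiated in $\theta$. Since $\bar\partial(\breve m\tilde J\breve m^t)=0$, it takes values in $G_\C$. By uniqueness and (\ref{E:gsym}),
\begin{equation}
\overline{\breve m(\bar\lambda)}=\sigma_0(\breve m(-\lambda))=\breve m(\lambda).\label{E:msym}
\end{equation}
As in \cite{ABT86}, \cite{MW11}, the normalization at $\infty$ destroys the $\sigma_1$-symmetry, and a gauge is needed to restore it. We read this gauge off from $\breve m(1)$.

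\begin{lemma}\label{L:gauge}
Each $(u,\theta)\in\mathcal B\times\mathcal T$ has exactly one normalized frame. It is $\Psi=b_\theta\breve\Psi$, where $b_\theta\in K_0'$ is determined by
\begin{equation}
b_\theta^{-1}\mathbf e_{n+\nu}=\breve m(1)\mathbf e_{n+\nu}\quad(2\le\nu\le n),\qquad\det b_\theta=1 .\label{E:b}
\end{equation}
Moreover $\sigma_1(\Psi(1/\lambda))=\Psi(\lambda)$.
\end{lemma}
\begin{proof}
The function $\sigma_1(\breve m(1/\lambda))$ is a bounded solution of (\ref{E:dbar}). Hence
\[
\sigma_1(\breve\Psi(1/\lambda))=C\breve\Psi(\lambda),\qquad C=\sigma_1(\breve m(0)),
\]
and $C\in O(J)\times O(J)$ by (\ref{E:msym}). At $\lambda=1$ this says $\Sigma_1C=\breve\Psi(1)\Sigma_1\breve\Psi(1)^{-1}$. So the upper $n\times n$ block of $\Sigma_1C$ is an involution, and its trace is an integer which is continuous in $\theta$. At $\theta=0$ we have $\breve\Psi=b(0)^{-1}$, and the block is $I$. It is therefore $I$ for all $\theta$.

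It follows that the $-1$-eigenvectors $\breve\Psi(1)\mathbf e_{n+\nu}$ of $\Sigma_1C$ lie in $0\oplus\R^n$. They equal $\breve m(1)\mathbf e_{n+\nu}$, because $g(1)=I$ and $\theta(1)\in\R a_1$. They are $J$-orthonormal with signs $\epsilon_2,\dots,\epsilon_n$. So (\ref{E:b}) defines a unique $b_\theta\in K_0'$, which depends smoothly on these vectors.

Now $b_\theta\breve\Psi(1)\in K_1'$, so $\Psi$ is a normalized frame. As $K_1'$ commutes with $\Sigma_1$, we have $b_\theta\Sigma_1C=\Sigma_1b_\theta$, which is the $\sigma_1$-symmetry of $\Psi$. Any other normalized frame is $k\Psi$ with $k\in K_0'\cap K_1'$ and $\det k=1$. This forces $k=I$.
\end{proof}

\begin{theorem}\label{T:inv}
Put $v_\theta=\pi_{\mathcal S_0}[\breve m_1,a]$, and let $\partial_x$ denote differentiation on $\mathcal T$ in the direction $J_{a,1}$. Form $L$ and $M$ from the potential $(b_\theta,v_\theta)$. Then the normalized frame satisfies $\partial_x\Psi=-L\Psi$, and its derivative in any direction $\vartheta\in\mathcal T$ is
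\[
\partial_\vartheta\Psi=-\hat\pi_+(M\vartheta M^{-1})\Psi .
\]
For $\theta=xJ_{a,1}$ we have $(b_\theta,v_\theta)=u(x)$.
\end{theorem}
\begin{proof}
With $m=b_\theta\breve m$ we have
\[
-(\partial_\vartheta\Psi)\Psi^{-1}=m\vartheta m^{-1}-(\partial_\vartheta m)m^{-1}.
\]
The left side is holomorphic on $\C^*$, and the right side grows at most like a power at $0$ and $\infty$. So this is a Laurent polynomial. It lies in $\mathcal L_+$ by (\ref{E:msym}) and Lemma \ref{L:gauge}. Let $\hat m$ be the expansion of $m$ at $\infty$. Then $(\partial_\vartheta\hat m)\hat m^{-1}\in\mathcal L_-$, so the polynomial is $\hat\pi_+(\hat m\vartheta\hat m^{-1})$.

For $\vartheta=J_{a,1}$ this is $L$. Consequently $\hat m^{-1}(\partial_x+L)\hat m=\partial_x+J_{a,1}$, and Lemma \ref{L:formal} allows us to replace $\hat m$ by $M$. The last assertion follows from Theorem \ref{T:evolution} with $t=0$ and the uniqueness of normalized frames, since $L$ determines $(b,v)$.
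\end{proof}

\section{The Cauchy problem}\label{S:cauchy}

\begin{theorem}\label{T:cauchy}
Let $(J,a)$ be admissible, $\tilde a\in\mathcal A$ and $j\ge0$. For every $u_0=(b_0,v_0)\in\mathcal U$, the twisted flow (\ref{E:flow}) has a smooth solution on $\R^2$ with $u(\cdot,0)=u_0$ which is bounded, together with all derivatives, on each strip $|t|\le t_0$. The solution is unique in this class. If initial data converge uniformly with all derivatives, then so do the solutions on each strip.
\end{theorem}
\begin{proof}
\step{Step 1: existence and uniqueness}
Take $N=2j+1$ and a set $\mathcal B$ containing $u_0$. Put $\theta=\theta(x,t)=xJ_{a,1}+tJ_{\tilde a,2j+1}$. By Theorem \ref{T:inv}, $\mathcal F(u_0)(x,t)=(b_\theta,v_\theta)$ is a smooth solution on $\R^2$ with initial value $u_0$.

Given two solutions in the stated class with the same initial value, choose $\mathcal B$ to contain both for $|t|\le t_0$. By Theorem \ref{T:evolution} and Lemma \ref{L:gauge} they have the same $\Psi$, so they coincide.

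\step{Step 2: continuity}
Let $u_k\to u_0$ in $\mathcal B$. Definition \ref{D:frame} does not depend on the path $\beta$, so we may choose paths $\beta_k\to\beta$ in $C^1$. By Theorem \ref{T:direct} the functions $W$ converge pointwise. By (\ref{E:W}) and (\ref{E:theta}), the operators $\mathcal C_{W_\theta}$ and their $\theta$-derivatives converge in norm, locally uniformly in $\theta$. Theorem \ref{T:vanish}, (\ref{E:expand}) and (\ref{E:b}) now show that $\mathcal F:\mathcal B\to C^\infty_{\rm loc}(\R^2)$ is continuous.

\step{Step 3: translations and boundedness}
Let $g^y$ be the scattering datum of $u_0^y=u_0(\cdot+y)$. Let $\Psi(x,t)$ be the normalized frame of $u_0$, and put $\Psi^y(x,t)=\Psi(x+y,t)\Psi(y,0)^{-1}$. Then
\[
\Psi^yg^ye^{\theta}=m(x+y,t)\,e^{-\theta}\big[m(y,0)^{-1}g^y\big]e^{\theta}.
\]
The bracket is bounded and tends to $I$ as $\lambda\to+\infty$. On $\Omega_\infty$ we have $g^y=T(y,0)$, so the bracket is diagonal there by Theorem \ref{T:evolution}, and on all of $\Omega$ by symmetry. On $U$ we use (\ref{E:theta}). It follows that $\Psi^y$ is the normalized frame of $u_0^y$, and
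\begin{equation}
\mathcal F(u_0)(x+y,t)=\mathcal F(u_0^y)(x,t).\label{E:transl}
\end{equation}
Since $\mathcal B$ is compact, each derivative of $\mathcal F(\cdot)$ at $x=0$ is bounded and uniformly continuous on $\mathcal B\times[-t_0,t_0]$. By (\ref{E:transl}) this gives the bounds on strips and the last assertion.
\end{proof}

\begin{corollary}
In Theorem \ref{T:cauchy}, if $u_0$ is periodic or almost periodic, then so is $u(\cdot,t)$. If $b_0-I$ and $v_0$ are Schwartz functions, then so are $b(\cdot,t)-I$ and $v(\cdot,t)$.
\end{corollary}
\begin{proof}
Periodicity follows from (\ref{E:transl}). Almost periodicity follows from Bochner's criterion and continuous dependence, since a uniformly convergent sequence of translates of $u_0$ converges with all derivatives.

In the Schwartz case fix $p$ and let $\langle x\rangle=1+|x|$. The functions $Z_k$ and $r$ in the proof of Theorem \ref{T:direct} depend smoothly on a finite jet of $u_0$ and vanish for the potential $(I,0)$. Their bounds thus gain a factor $\langle x\rangle^{-p}$. In the norm $\sup\langle x\rangle^p|\cdot|$, the operator $\mathcal G$ is $O(\lambda^{N(p+1)})$. The same contraction, with $K$ and $R$ large, gives $Z=O(\langle x\rangle^{-p})$.

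Choose the $R_k$ so large that $Z^\flat$ and $\bar\partial Z^\flat$, formed from $u_0^y$, are $O(\langle y\rangle^{-p})$. For large $|y|$ take $\beta(s)=\exp(s\log b_0(y))$. By uniqueness these choices do not affect the solution. The function $W^y=(g^y)^{-1}\bar\partial g^y$ is then $O(\langle y\rangle^{-p}\lambda^N)$ for $|\lambda|\ge1$. Taking the geometric mean with (\ref{E:W}) and using (\ref{E:gsym}), we get
\[
W^y=O\big(\langle y\rangle^{-p/2}(|\lambda|+|\lambda|^{-1})^{-3}\big).
\]
So $\breve m-I$ and $\breve m_1$, formed from $u_0^y$ and $\theta(0,t)$, are $O(\langle y\rangle^{-p/2})$. By (\ref{E:b}) and (\ref{E:transl}) the same holds for $u(y,t)-(I,0)$. As $p$ is arbitrary and all derivatives of $u$ are bounded, interpolation gives the decay of the derivatives.
\end{proof}

\begin{theorem}\label{T:system}
Let $(J,a)$ be admissible. For arbitrary smooth maps $b_0:\R\to K_0'$ and $v_0:\R\to\mathcal S_0$, the $1$-dimensional twisted system has exactly one smooth solution on $\R^n$ with these Cauchy data on $\R a$. This applies to the GSGE with any oblique line, and to the generalized sinh-Gordon equation with any principal line.
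\end{theorem}
\begin{proof}
Apply Lemma \ref{L:speed} to the plane $xa+tc$. It shows that $b$ and $P$ at the point $c$, and hence $v_i=\pi_{\mathcal S_0}\mathcal R_{a_i}P$, are determined by the data on $[-\ell,\ell]$ whenever $\ell>\|c\|_a$. This proves uniqueness.

For data in $\mathcal U$, Theorem \ref{T:inv} with $N=1$ and $\theta=\sum x_iJ_{a_i,1}$ gives a solution on $\R^n$. For general data and each $\ell$, choose data in $\mathcal U$ which agree with them on $[-\ell,\ell]$. The solutions for $\ell$ and $\ell'>\ell$ agree on $\{\|c\|_a<\ell\}$, and these open sets exhaust $\R^n$.
\end{proof}

\begin{theorem}\label{T:blowup}
Let $a$ be oblique and $(J,a)$ not admissible. Then there are an oblique $\tilde a$ and a potential with $b_0-I$ and $v_0$ compactly supported, for which the first flow has no smooth solution on $\R\times[0,\infty)$ and the $1$-dimensional system has no smooth solution on $\R^n$. If $\epsilon_\nu\ne\epsilon_1$ and $|w_\nu|>|w_1|$ for some $\nu$, then such $(b_0-I,v_0)$ exist in every neighborhood of $0$ in the Schwartz space.
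\end{theorem}
\begin{proof}
By Lemma \ref{L:speed} it suffices to treat the flow. Either $q=1$ and $a$ is not principal, in which case an index $\nu$ as in the statement exists, or $2\le q\le n-1$.

Suppose such a $\nu$ exists. Choose an oblique $\tilde a=\sum\tilde w_ia_i$ with $w_\nu\tilde w_1-w_1\tilde w_\nu=1$. On the plane $xa+t\tilde a$, the solution of Example \ref{Ex:1} depends only on $t$ and blows up at $t_\eta$. Let $\ell=\|\tilde a\|_at_\eta+1$, and take
\[
b_0(x)=\diag\big(I,\ e^{\eta(1-\chi(|x|/\ell))X}\big),\qquad v_0=0 .
\]
By Lemma \ref{L:speed}, a smooth solution with these data agrees with the example at $x=0$ for $t<t_\eta$. So it cannot be continuous at $(0,t_\eta)$. Each Schwartz seminorm of $b_0-I$ is at most $C\eta$ times a power of $\log\frac1\eta$, and tends to $0$ with $\eta$.

If $2\le q\le n-1$, take the solution of Example \ref{Ex:2}, an oblique $\tilde a$ with $\tau(\tilde a)<0$, and $\ell>\|\tilde a\|_a$. Along $\R a$ we have $A\to I$ as $x\to+\infty$, so $b$ lies in the identity component there. Hence the Cauchy data on $[-\ell,\ell]$ extend to data with $b_0-I$ and $v_0$ compactly supported. Let $t_*>0$ be the first time at which $\tau(xa+t\tilde a)$ vanishes in the triangle $|x|+\|\tilde a\|_at\le\ell$, $t\ge0$. A smooth solution would agree with the example in this triangle for $t<t_*$, where $A_{11}=2/\tau-1$ is unbounded. This is impossible.
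\end{proof}

\begin{remark}
The small data of Theorem \ref{T:blowup} satisfy the hypotheses of \cite[Theorems 7.1, 7.2]{MW11}, since small potentials produce no poles by Step 1 of the proof of \cite[Theorem 4.1]{MW11}. Those two theorems must therefore exclude the directions of Example \ref{Ex:1}. For a non-principal direction the continuous spectrum contains circles other than $|\lambda|=1$. On them the factors in the time evolution need not be unimodular, so the jump matrix need not remain small. This objection does not apply to principal directions. For $2\le q\le n-1$ and principal $a$, Theorem \ref{T:blowup} shows only that global solvability does not extend to all rapidly decreasing data.
\end{remark}

\end{document}
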